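\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\CF{\mathcal{F}}
\def\CG{\mathcal{G}}
\def\CC{\mathcal{C}}
\def\CP{\mathcal{P}}
\def\eps{\varepsilon}
\def\dd{{\rm d}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[The chordal interface of the voter model]{Continuum Space Limit of the Chordal Interface of the Planar Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary voter model on the triangular lattice in a large domain whose boundary is frozen to colour $0$ on one arc and to colour $1$ on the other. We show that the rescaled interface between the colours converges in probability, in Hausdorff distance, to the hyperbolic geodesic joining the ends of the arcs. In a rhombus the limit is the diagonal, as conjectured by Holmes, Mohylevskyy and Newman. The proof conditions on the partition of the population into families. A negative correlation inequality for coalescing walks shows that the families are coloured almost independently. A bounded number of families may still control a crossing event, and we show that fluctuations of the local density cut these families off from all large clusters.
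\end{abstract}

\maketitle
{\tiny\tableofcontents}

\section{Introduction and main results}

A spatial population can be divided into families according to the ancestors of its members at a given time in the past. Greven, Sun and Winter \cite{GSW} used this division to find the continuum limit of genealogies on $\Z$, where the boundaries between families become coalescing Brownian motions. Here we use it in the plane, to find the continuum limit of the boundary between the two colours of a stationary voter model.

\subsection{Background and Overview}
We first describe the results and the method, and then turn to earlier work and to what remains open.

\step{Summary of results.}
\begin{itemize}
\item[(1)] In every Jordan domain with two-coloured boundary, the chordal interface converges to the hyperbolic geodesic (Theorem~\ref{T:main}). This proves the conjecture of \cite{HMN} that the interface in a rhombus becomes straight.
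\item[(2)] For arbitrary boundary colours, and away from the boundary, a colour has no macroscopic path in the region where its mean density is below $1/2-\delta$ (Theorem~\ref{T:bulk}).
\item[(3)] The main input for both is a bound for the model on the whole lattice. If a colour starts with density below $1/2$, then its clusters at time $t$ have diameter at most $\sqrt t$ times a power of $\log t$ (Theorem~\ref{T:plane}).
\end{itemize}

From \cite{GSW} we take the idea of working with the families of a given age. They have few ancestors, and the positions of the ancestors are negatively correlated, because distinct ancestors are reached along disjoint paths \cite[Appendix C]{GSW}. In the plane this lets us replace the true colours of the families by independent ones (Lemma~\ref{L:comp}).

Given the families, a crossing event is then a monotone function of independent bits, and one would like to apply a sharp threshold theorem. Conditioning has destroyed all symmetry, however, so a few families might have large influence. We do not rule this out. Friedgut's theorem bounds the number of such families, and their locations depend only on the recent past. The local density around each location is a martingale driven by the more distant past. With high probability it drops, at some scale, to a value already known to be subcritical, and the family is then cut off. This raises the range of subcritical densities a little at each scale, and the gains add up until $1/2$ is reached.

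\step{History of the problem.}
For critical site percolation on the triangular lattice, the chordal interface has a random limit, ${\rm SLE}_6$ \cite{Smi}. Holmes, Mohylevskyy and Newman \cite{HMN} introduced the corresponding interface for the stationary voter model in a rhombus and conjectured that it becomes straight. Godr\`eche and Picco \cite{GP} supported the conjecture by scaling arguments and simulations, which also suggest that the curve has local dimension $3/2$. We know of no earlier proof.

The mean colour is a harmonic function, equal to $1/2$ on the expected limit curve. This does not locate the interface, because the planar voter model clusters at all scales \cite{CG}. A region with mean colour $0.6$ contains patches of colour $0$ whose diameter is any given power less than one of the size of the domain. In particular, it cannot be compared with supercritical Bernoulli percolation.

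In dimensions $d\ge3$, percolation of the stationary voter model was studied by R\'ath and Valesin \cite{RV}, who also compare coalescing walks with independent ones. The combination of planar duality with sharp thresholds follows Bollob\'as and Riordan \cite{BR}. Our crossing estimate at density $1/2$ is a version of the theorem of K\"ohler-Schindler and Tassion \cite{KST}.

\step{Open problems.}
We give no rate of convergence. We prove convergence of the interface as a set, and do not exclude that it retraces its steps close to the geodesic. The proof uses the fact that the triangular lattice is self-matching, so it does not settle the same question on $\Z^2$.

\subsection{The Voter Model and its Families}\label{S:model}
Let $\T=\Z+e^{i\pi/3}\Z$. We identify each site with its hexagonal cell. For a colouring in $\{0,1\}^\T$, an {\em $i$-path} is a curve in the interior of the union of the cells of colour $i$, and an {\em $i$-circuit} is a closed $i$-path. We write $B_r(x)$ for the Euclidean disc, or the set of sites in it, and $B_r=B_r(0)$. Rounding to lattice points is suppressed.

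Let $D\subset\T$ be a set of free sites. In the voter model each free site copies, at rate one, the colour of a uniformly chosen neighbour. The other sites are frozen. We measure time backward and call it {\em depth}. For each ordered pair of neighbours, place arrows at the depths of an independent Poisson process of rate $1/6$. Following the arrows gives coalescing random walks, the {\em lineages}. Let $X^x_t$ be the position at depth $t$ of the lineage started from $x$ at depth $0$.

Let $\eta_t$ be the colouring at depth $t$. For $t<t'$, the colour $\eta_t(x)$ is found by following the lineage from $x$ at depth $t$, stopped on leaving $D$, and reading $\eta_{t'}$ at its end \cite[Chapter V]{Lig}. Let $P_s$ be the semigroup of the stopped walk. We use two settings.
\begin{itemize}
\item[(W)] $D=\T$, and $\eta_T$ consists of independent Bernoulli($p$) colours. The law of $\eta_0$ is denoted by $\mu^p_T$.
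\item[(B)] $D$ is finite, and $\eta_t(x)$ is the colour of the frozen site at which the lineage stops. Then $\eta_0$ has the unique stationary law, and $\E[\eta_0(x)]$ is the harmonic extension of the frozen colours.
\end{itemize}

Let $\CF_t$ be generated by the arrows at depths up to $t$. Let $\CG_t$ be generated by the deeper arrows and, in setting (W), by $\eta_T$. These $\sigma$-fields are independent, and $\eta_t$ is $\CG_t$-measurable.

\begin{defi}[Families]\rm
The {\em family at depth $t$ with ancestor $y$} is the set $\{x:X^x_t=y\}$. We write $Q^p_t$ for the conditional law, given $\CF_t$, of the colouring in which these families receive independent Bernoulli($p$) colours. Thus $\E[Q^p_t(A)]=\mu^p_t(A)$.
\end{defi}

\subsection{Convergence of the Rescaled Interface}
Let $\Omega$ be a Jordan domain whose boundary is divided by two points $a,b$ into arcs $\partial^0$ and $\partial^1$. Let $h$ be the harmonic measure of $\partial^1$. The hyperbolic geodesic from $a$ to $b$ is $g=\{h=1/2\}\cup\{a,b\}$.

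For each $L$, take a simple circuit of sites divided into two arcs, frozen to colours $0$ and $1$, and let $D_L$ be the set of sites inside it. Assume that the arcs, scaled by $1/L$, converge uniformly up to parametrization to $\partial^0$ and $\partial^1$. The {\em chordal interface} $\gamma_L$ is the path of cell edges which runs through the domain between the two places where the arcs meet, with colour $0$ on one side and colour $1$ on the other.

\begin{theorem}[Convergence of the interface]\label{T:main}
Under the stationary law, the Hausdorff distance between $L^{-1}\gamma_L$ and $g$ tends to $0$ in probability as $L\to\infty$.
\end{theorem}

In a rhombus with $a,b$ at opposite corners, $g$ is the diagonal by symmetry.

\begin{corollary}[The rhombus]
In the lattice rhombus of side $L$, with two adjacent sides frozen to $0$ and the other two frozen to $1$, the maximal distance of the interface from the diagonal is $o(L)$ in probability.
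\end{corollary}

The next result allows arbitrary domains and boundary colours.

\begin{theorem}[Minority paths in a domain]\label{T:bulk}
Fix $C_0,\delta>0$. Let $D_L\subset B_{C_0L}$ carry any frozen colours on its complement, and let $h_L$ be their harmonic extension. Put $\rho=L(\log L)^{-8}$, and let $\Lambda_L$ be the set of sites $x$ such that $B_\rho(x)\subset D_L$ and $h_L\le1/2-\delta$ on $B_\rho(x)$. Then the stationary probability that the cells of $\Lambda_L$ contain a $1$-path of diameter at least $\rho$ tends to $0$.
\end{theorem}

\subsection{Clusters on the Whole Lattice}
\begin{defi}[Subcritical densities]\rm
We call $p$ {\em subcritical at time $t$} if
\[
\mu^p_t\big(\text{the $1$-cluster of the origin has diameter at least }\sqrt t(\log t)^7\big)\le t^{-10}.
\]
\end{defi}

If $p$ is subcritical at time $t$, then so is every smaller density.

\begin{theorem}[Minority clusters]\label{T:plane}
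Every $p<1/2$ is subcritical at all sufficiently large times.
\end{theorem}

\subsection{Outline}
Section~\ref{S:fam} contains the estimates on ancestors and local densities. We prove Theorem~\ref{T:plane} in Section~\ref{S:plane}, and Theorems~\ref{T:bulk} and~\ref{T:main} in Section~\ref{S:conv}. Appendix~\ref{S:RSW} proves the crossing estimate at density $1/2$.

\section{Ancestors and local densities}\label{S:fam}

Let $p_r(x,y)$ be the transition kernel of the unstopped walk. We use the local central limit theorem and the following standard facts, see \cite{LL}.
\begin{itemize}
\item $p_r(x,y)\le C/r$, and $\sum_z|p_r(x,z)-p_r(y,z)|\le C|x-y|/\sqrt r$.
\item For $u\le r$, the walk moves further than $u$ within time $r$ with probability at most $Ce^{-cu^2/r}$.
\item For $w\ge2$, a walk started at distance $O(w)$ from a site hits it within time $w^2$ with probability at least $c/\log w$. A walk started next to the site avoids it up to time $w$ with probability at most $C/\log w$.
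\end{itemize}

\begin{lemma}[Ancestors]\label{L:anc}
Let $\varrho(t)$ be the probability that a given site belongs to $\{X^x_t:x\in\T\}$. Then $\varrho(t)\le C(\log t)/t$ for $t\ge2$. Two distinct sites both belong to this set with probability at most $\varrho(t)^2$.
\end{lemma}

\begin{proof}
The second claim is Arratia's inequality \cite[Lemma 1]{Arr}, whose proof applies to any Markov chain. As in \cite{BK} and \cite[Appendix C]{GSW}, it also follows from Reimer's inequality \cite{Rei}, since two occupied sites are witnessed by disjoint space-time paths.

The first claim follows from the pairing argument of Bramson and Griffeath \cite{BG}. Put $\varrho=\varrho(t)$, cut the lattice into rhombi with about $4/\varrho$ sites, and pair the lineages within each rhombus. On average at least half of them are paired. Each pair meets within time $1/\varrho$ with probability at least $c/\log(2/\varrho)$. Hence $\varrho(t+1/\varrho)\le\varrho\,(1-c/\log(2/\varrho))$, and the density halves within time $C\varrho^{-1}\log(2/\varrho)$. This gives the bound.
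\end{proof}

The quantity $P_s\eta_{t+s}(x)=\E[\eta_t(x)\,|\,\CG_{t+s}]$ is a local density at scale $\sqrt s$. It is a martingale as $s$ decreases.

\begin{lemma}[Concentration]\label{L:conc}
In either setting, for $s$ large, $2s\le S\le s^2$ and $0<\theta\le1$,
\[
\P\big(|P_s\eta_{t+s}(x)-P_S\eta_{t+S}(x)|>\theta\big)\le2\exp\Big(-\frac{c\,\theta^2\log s}{\log(S/s)}\Big)+e^{-s^{1/3}}.
\]
The constants do not depend on $D$, $t$, $x$ or the colours.
\end{lemma}

\begin{proof}
For $y\in D$, let $q_r(y)\le C/r$ be the probability that the stopped walk from $x$ is at $y$ at time $r$. A flip of $y$ at depth $t+r$ changes the martingale by $\pm q_r(y)$. Its rate is at most the indicator $I_r(y)$ that $y$ disagrees with some neighbour in $\eta_{t+r}$. So the jumps are at most $C/s$, and the predictable quadratic variation is at most
\begin{equation}\label{QV}
\int_s^S\frac Cr\sum_{y\in D}q_r(y)I_r(y)\,\dd r.
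\end{equation}
Put $w=s^{1/10}$. The range $r\ge S-w$ contributes at most $Cw/s$.

Next consider the sites within distance $3w$ of a frozen site. From there the walk is stopped within time $w^2$ with probability at least $c/\log w$. Their total $q_r$-mass is thus at most $C\log w$ times the probability that the walk is stopped during $[r,r+w^2]$. Integrating in $r$, we see that they contribute at most $Cw^2(\log w)/s$.

For the remaining $y$ and $r$, start lineages at depth $t+r$ from $y$ and its six neighbours. Let $Z_r(y)=0$ if they all merge within time $w$ and before leaving $B_{2w}(y)$, and let $Z_r(y)=1$ otherwise. Then $I_r(y)\le Z_r(y)$ and $\E Z_r(y)\le C/\log s$. The lattice splits into $Cw^2$ classes, in each of which the $Z_r(y)$ are independent. Apply Hoeffding's inequality in each class, using $\sum_yq_r(y)^2\le C/s$. For each $r$, it gives $\sum_yq_r(y)Z_r(y)\le C/\log s$ outside an event of probability $e^{-\sqrt s}$. By Fubini's theorem and Markov's inequality, the exceptional $r$ have total length at most $1$, outside an event of probability $s^2e^{-\sqrt s}$.

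Hence \eqref{QV} is at most $V=C\log(S/s)/\log s$, outside an event of probability $e^{-s^{1/3}}$. By Freedman's inequality (see \cite[Lemma 2.1]{vdG} for continuous time), a martingale with jumps at most $J$ moves by more than $\theta$, while its predictable quadratic variation is at most $V$, with probability at most $2\exp(-\theta^2/(2V+2J\theta))$. Take $J=C/s$.
\end{proof}

For $\Lambda\subset\T$ and a given depth $t$, let $\Lambda^+$ be the set of sites within distance $\sqrt t\log t$ of $\Lambda$.

\begin{lemma}[Comparison with independently coloured families]\label{L:comp}
Consider either setting. Let $t$ be large, $\log t\le R\le t^{1/20}$, $t\le S\le Rt$ and $0<\theta\le1$. Let $\Lambda\subset B_t$ be an $\CF_{t/2}$-measurable set with $\Lambda^+\subset D$ and $|\Lambda^+|\le Rt$. Let $A$ be an increasing event which depends only on the colours in $\Lambda$ and is chosen in an $\CF_t$-measurable way. For $p'\in[0,1]$ put
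\[
H=\{P_S\eta_{t+S}\le p'-\theta\ \text{on}\ \Lambda^+\}.
\]
Then
\[
\P(\{\eta_0\in A\}\cap H)\le\E[Q^{p'}_t(A)]+CR^{-2}+CR^2\exp\Big(-\frac{c\,\theta^2\log t}{\log R}\Big).
\]
\end{lemma}

\begin{proof}
Put $s=t/R^5$ and $W=\{X^x_t:x\in\Lambda\}$. Let $\CC$ be the event that no lineage started in $B_t$ at depth $0$ moves further than $\sqrt t\log t$ up to depth $2t$. Then $\P(\CC^c)\le t^{-100}$. Let $O_r$ be the set occupied at depth $r$ by the lineages started from all sites at depth $t/2$. It is independent of $\Lambda$, and on $\CC$ we have $W\subset O_t\cap\Lambda^+$.

\step{Step 1 (Local densities at the ancestors).}
Let $H'$ be the event that $P_s\eta_{t+s}\le p'$ on $W$. The set $O_t\cap\Lambda^+$ is independent of $\CG_t$, and its expected size is at most $Rt\varrho(t/2)\le CR^2$. Since $\log(S/s)\le6\log R$, Lemma~\ref{L:conc} gives
\[
\P(H\setminus H')\le CR^2\exp(-c\,\theta^2\log t/\log R)+R^{-2}.
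\]

\step{Step 2 (The ancestors do not meet).}
On $\CC$, two lineages from $W$ can meet during $[t,t+s]$ only through an arrow, at some depth $r$, between two neighbours in $O_r\cap\Lambda^+$. By Lemma~\ref{L:anc}, a meeting therefore has probability at most
\[
t^{-100}+s\cdot Rt\cdot\varrho(t/2)^2\le CR^{-2}.
\]

\step{Step 3 (Coupling).}
Condition on $\CF_t$ and $\CG_{t+s}$. The colours $\eta_t(y)$, $y\in W$, are found by running the lineages for a further time $s$ and reading $\eta_{t+s}$. Couple these lineages with independent walks up to their first meeting. The independent walks give independent colours with means $P_s\eta_{t+s}(y)$, and these means are at most $p'$ on $H'$. If no lineage from $\Lambda$ has left $\Lambda^+$ by depth $t$, then $\eta_0(x)=\eta_t(X^x_t)$ on $\Lambda$. Since $A$ is increasing, Step 2 gives
\[
\P(\{\eta_0\in A\}\cap H')\le\E[Q^{p'}_t(A)]+CR^{-2}.\qedhere
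\]
\end{proof}

The last lemma of this section says that the local density around a given site drops below its mean at some scale. In setting (W), put
\begin{equation}\label{par}
\ell=\log T,\quad\gamma=\ell^{-19/40},\quad k_*=\lfloor\ell^{1/10}\rfloor,\quad S_k=4^{-k}T,\quad U_k(x)=P_{S_k}\eta_{S_k}(x).
\end{equation}

\begin{lemma}[A drop in the density]\label{L:drop}
Fix $p_0>0$. Uniformly in $p\in[p_0,1/2]$ and $x\in\T$,
\[
\P\Big(\min_{0\le k\le k_*}U_k(x)\le p-\gamma\Big)\longrightarrow1\qquad\text{as }T\to\infty.
\]
\end{lemma}

\begin{proof}
The sequence $U_k=U_k(x)$ is a martingale with mean $p$.

\step{Step 1 (Lower bound on the variance).}
We claim that
\begin{equation}\label{var}
{\rm Var}(U_{k+1}\,|\,\CG_{S_k})\ge c/\ell\qquad\text{if }U_k\in[p_0/2,2/3],
\end{equation}
where $c$ depends on $p_0$. Write $S=S_k$. Let $Y,Y'$ be independent walks with initial law $p_{S/4}(x,\cdot)$, and let $\tau$ be their meeting time. Put $v=P_{3S/4-\tau}\eta_S(Y_\tau)$. Coalescing and independent walks agree up to $\tau$. After $\tau$, both end on colour $1$ with probability $v$ in the first case and $v^2$ in the second. So the variance in \eqref{var} equals $\E[v(1-v);\tau\le3S/4]$, where $\eta_S$ is held fixed.

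Let $G=\{\tau\le S/4,\ Y_\tau\in B_{\sqrt S}(x)\}$. Choose $A$ so large that $p_S(x,\cdot)$ gives mass at most $p_0/4$ to the complement of $B_{A\sqrt S}(x)$. On $G$, the local central limit theorem gives $p_{3S/4-\tau}(Y_\tau,\cdot)\ge c\,p_S(x,\cdot)$ on this disc. Hence $v\ge c$ and $1-v\ge c$ on $G$.

To bound $\P(G)$, consider the total time $r\le S/4$ at which $Y_r=Y'_r$ and neither walk has yet been outside $B_{\sqrt S}(x)$. Each walk stays in that disc with probability at least $c$. By the Cauchy--Schwarz inequality, the event at time $r$ has probability at least $c/S$, so the expected total time is at least $c$. By the Markov property at $\tau$, it is at most $C\,\P(G)\log S$. This proves \eqref{var}.

\step{Step 2 (Optional stopping).}
Fix $N\ge1$. Let $\kappa$ be the first $k$ with $U_k\notin(p-\gamma,p+N\gamma)$, or $k_*$ if there is no such $k\le k_*$. By Hoeffding's inequality and Lemma~\ref{L:conc}, $|U_0-p|$ and all the increments are at most $\gamma$, outside an event of probability $Ck_*\exp(-c\,\ell^{1/20})=o(\gamma^2)$. Outside this event, $-2\gamma\le U_\kappa-p\le(N+1)\gamma$. By \eqref{var},
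\[
\frac c\ell\,\E[\kappa]\le\E[(U_\kappa-p)^2]\le(N+2)^2\gamma^2.
\]
So $\E[\kappa]\le CN^2\ell^{1/20}$, and $\P(\kappa=k_*)\to0$. Since $\E[U_\kappa]=p$, we also have $\P(U_\kappa\ge p+N\gamma)\le2/N+o(1)$. Now let $N\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{T:plane}}\label{S:plane}

The measures $\mu^p_t$ are invariant under the symmetries of $\T$ and are stochastically increasing in $p$. They are positively associated by Harris' theorem \cite[Theorem II.2.14]{Lig}. We use the square-root trick: if the union of $m$ increasing events, or of $m$ decreasing events, has probability at least $1-\eps$, then one of them has probability at least $1-\eps^{1/m}$.

For $\sqrt t\log t\le r\le t$, the colours in a set of diameter $O(r)$ are determined by the arrows and initial colours within distance $r$ of that set, outside an event of probability $t^{-100}$. We refer to this as {\em approximate independence}.

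\subsection{A Finite Size Criterion}
Put $n=n_t=\sqrt t(\log t)^2$. For a constant $K$, let $F_t$ be the event that the annulus $B_{Kn}\setminus B_n$ contains both a $1$-path joining its two boundaries and a $1$-circuit around the origin. The event is increasing, and two different colours cannot both realize it.

\begin{lemma}[Criterion]\label{L:crit}
There are $K$ and $\eps_0>0$ such that the following holds for all large $t$ and all $p\le1/2$. If $\mu^p_t(F_t)\le\eps_0$, then $p$ is subcritical at time $t$.
\end{lemma}

\begin{proof}
Let $a(r)$ be the $\mu^p_t$-probability that a $1$-path crosses $B_{4r}\setminus B_r$.

\step{Step 1 (Renormalization).}
A path across $B_{40r}\setminus B_{10r}$ meets the circles of radii $15r$ and $35r$. It therefore crosses two translates of $B_{4r}\setminus B_r$ centred on these circles, chosen from a bounded number of pairs. By approximate independence,
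\[
a(10r)\le C_1a(r)^2+C_1t^{-100}\qquad(\sqrt t\log t\le r\le t).
\]
Put $a_0=1/(4C_1)$. If $a(2Kn)\le a_0$, then induction gives
\[
a(10^k\cdot2Kn)\le2^{-2^k}+Ct^{-100}
\]
as long as $10^k\le(\log t)^4$. For the largest such $k$ we have $2^k\ge(\log t)^{6/5}/2$, and $p$ is subcritical at time $t$. It remains to show that $a(2Kn)\le a_0$.

\step{Step 2 (Choice of $K$).}
Apply Proposition~\ref{P:RSW} in $c\log K$ well separated annuli. By approximate independence and monotonicity in $p$, we can fix $K$ so that, for large $t$, a $0$-circuit surrounds $B_n$ inside $B_{Kn/3}$ with probability at least $1-a_0/60$.

\step{Step 3 (Two cases).}
By positive association, one of the two events defining $F_t$ has probability at most $\sqrt{\eps_0}$. If it is the crossing, then covering $B_{2Kn}$ by discs of radius $n$ gives $a(2Kn)\le CK^2\sqrt{\eps_0}$.

If it is the circuit, then by planar duality a $0$-path crosses $B_{Kn}\setminus B_n$ with probability at least $1-\sqrt{\eps_0}$. Cover the outer circle by $CK$ discs of radius $n$. The square-root trick gives a site $z$ on that circle such that a $0$-path in $B_{Kn}$ joins $B_n$ to $B_n(z)$ with probability at least $1-\eps_0^{1/(2CK)}$.

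Consider the regular hexagon with vertices $5ze^{ij\pi/3}$, and mark $30$ sites on it at spacing $|z|$. Consecutive marked sites differ by a lattice rotation of $z$. For each consecutive pair, require the corresponding copy of the $0$-path. Around each marked site, require the $0$-circuit of Step 2. Each path meets the circuits at its two ends. Together they contain a closed $0$-path in $B_{7Kn}\setminus B_{3Kn}$ that winds around the origin. Hence $a(2Kn)\le a_0/2+30\,\eps_0^{1/(2CK)}$.

In both cases $a(2Kn)\le a_0$ if $\eps_0$ is small enough.
\end{proof}

\begin{corollary}[A starting point]\label{C:p0}
Some $p_0\in(0,1/4]$ is subcritical at all large times.
\end{corollary}

\begin{proof}
Give the families independent colours, uniform among $N$ possibilities. At most one colour realizes $F_t$, so $\mu^{1/N}_t(F_t)\le1/N$. Take $p_0=1/N$ with $N\ge\max(4,1/\eps_0)$.
\end{proof}

\subsection{Raising the Density}
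In addition to \eqref{par}, put
\[
t_k=S_k\ell^{-20},\qquad r_k=\sqrt{t_k}\,\ell^8,\qquad t_*=t_{k_*}/2.
\]
Note that $\log(T/t_*)=O(\ell^{1/10})$.

\begin{proposition}[Gain from one range of scales]\label{P:step}
Fix $0<\delta<1/4$. For all large $T$ and all $p\in[p_0,1/2-\delta]$ the following holds. If $p-\gamma/2$ is subcritical at all times in $[t_*,T/2]$, then $p$ is subcritical at time $T$.
\end{proposition}

We use Friedgut's theorem \cite{Fri}, in the form given in \cite[Section 10.3]{OD}. For every $I,\eps>0$ there is an $m$ with the following property. Let $f$ be a Boolean function of finitely many independent Bernoulli($q$) bits, with $q\in[1/4,1/2]$, and suppose that the expected number of pivotal bits is at most $I$. Then $f$ agrees, outside an event of probability $\eps$, with a function of at most $m$ bits.

\begin{proof}[Proof of Proposition~\ref{P:step}]
We work in setting (W), and write $F=F_T$, $n=n_T$ and $\eps=\eps_0/3$. By Lemma~\ref{L:crit}, it suffices to show that $\P(\eta_0\in F)\le2\eps+o(1)$, uniformly in $p$.

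\step{Step 1 (The influential families).}
This step is an argument of Dinur and Friedgut \cite{DF}. Condition on $\CF_{t_*}$. Let $f(\omega)$ be the indicator that $F$ occurs when the families at depth $t_*$ have colours $\omega$. It is increasing and depends on finitely many bits. Since $f(\omega)+f(1-\omega)\le1$, its mean at density $1/2$ is at most $1/2$.

By Russo's formula there is a $q\in[1/2-\delta/2,1/2]$ at which the expected number of pivotal bits is at most $2/\delta$. Friedgut's theorem gives a set $J$ of at most $m=m(\delta,\eps)$ ancestors such that $\varphi=\E_q[f\,|\,\omega_J]$ satisfies $\E_q[\varphi(1-\varphi)]\le\eps$. Since $\varphi$ is increasing in $\omega_J$ and $\E_q[1-\varphi]\ge1/2$, its value at $\omega_J\equiv0$ is at most $2\eps$.

The set $J$ can be chosen $\CF_{t_*}$-measurably. Let $F^J$ be the increasing event that $F$ occurs after the families with ancestors in $J$ are recoloured $0$. We have shown that
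\begin{equation}\label{FJ}
Q^{1/2-\delta/2}_{t_*}(F^J)\le2\eps.
\end{equation}

\step{Step 2 (The other families).}
Apply Lemma~\ref{L:comp} with
\[
t=t_*,\quad S=T-t_*,\quad R=\ell^5T/t_*,\quad\Lambda=B_{2Kn},\quad p'=1/2-\delta/2,\quad\theta=\delta/4.
\]
Since $\eta_T$ has independent colours with mean $p\le1/2-\delta$, Hoeffding's inequality gives $\P(H)\to1$. Since $\log R=O(\ell^{1/10})$, the error terms tend to $0$. By \eqref{FJ},
\begin{equation}\label{FJ2}
\P(\eta_0\in F^J)\le2\eps+o(1).
\end{equation}

\step{Step 3 (Cutting off one family).}
Let $x\in B_{2Kn}$ be any $\CF_{t_*}$-measurable site. Let $A_k(x)$ be the event that a $1$-path crosses $B_{r_k}(x)\setminus B_{r_k/2}(x)$. We claim that
\begin{equation}\label{cut}
\P\big(\eta_0\in A_k(x)\text{ for all }0\le k\le k_*\big)\longrightarrow0.
\end{equation}
For each fixed site, the variables $U_k$ are $\CG_{t_*}$-measurable, so they are independent of the choice of $x$. By Lemma~\ref{L:drop}, with probability tending to $1$ we have $U_k(x)\le p-\gamma$ for some $k\le k_*$.

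Fix $k$, and apply Lemma~\ref{L:comp} with
\[
t=t_k,\quad S=S_k-t_k,\quad R=\ell^{20},\quad\Lambda=B_{2r_k}(x),\quad p'=p-\gamma/2,\quad\theta=\gamma/4.
\]
The set $\Lambda$ is $\CF_{t_k/2}$-measurable because $t_*\le t_k/2$. For $y\in\Lambda^+$, the total variation bound for the kernel gives
\[
|P_{S_k-t_k}\eta_{S_k}(y)-U_k(x)|\le Cr_k/\sqrt{S_k}=C\ell^{-2}.
\]
So $U_k(x)\le p-\gamma$ implies $H$. The event $A_k(x)$ implies that some site of $B_T$ lies in a $1$-cluster of diameter at least $\sqrt{t_k}(\log t_k)^7$. This larger event does not involve $x$. Since $p'$ is subcritical at time $t_k$, we get $\E[Q^{p'}_{t_k}(A_k(x))]\le CT^2t_k^{-10}$. Therefore
\[
\P\big(\eta_0\in A_k(x),\ U_k(x)\le p-\gamma\big)\le CT^2t_k^{-10}+C\ell^{-40}+C\ell^{40}e^{-c\,\ell^{1/20}/\log\ell}.
\]
Summing over $k\le k_*$ proves \eqref{cut}.

\step{Step 4 (Conclusion).}
We may assume that every family with ancestor in $J$ meets $B_{Kn+1}$. With probability tending to $1$, no lineage from $B_{Kn+1}$ moves further than $\sqrt{t_*}\,\ell$ up to depth $t_*$. In that case $J\subset B_{2Kn}$, and the part in $B_{Kn+1}$ of the family with ancestor $x\in J$ lies well inside $B_{r_k/2}(x)$ for every $k$.

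Apply \eqref{cut} to each of the at most $m$ elements of $J$. With probability tending to $1$, every $x\in J$ has a $k$ for which $A_k(x)$ fails. The path and the circuit in the definition of $F$ have diameter at least $n>2r_k$, so they cannot use a cell from any of these families. Hence $\eta_0\in F$ implies $\eta_0\in F^J$, outside an event of probability $o(1)$. The claim now follows from \eqref{FJ2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
Fix $0<\delta<1/4$ and a large $T_0$, and put
\[
\pi(T)=\min\Big\{\frac12-\delta,\ p_0+\big((\log T)^{1/4}-(\log T_0)^{1/4}\big)_+\Big\}.
\]
We show that $\pi(T)$ is subcritical at time $T$ for all $T\ge\sqrt{T_0}$. For $T\le T_0$ this is Corollary~\ref{C:p0}. Let $T>T_0$, and suppose the claim holds up to time $T/2$. We have $t_*\ge\sqrt{T_0}$, and for $t\in[t_*,T/2]$,
\[
\pi(T)-\pi(t)\le C\ell^{-3/4}\ell^{1/10}\le\gamma/2.
\]
So Proposition~\ref{P:step} applies with $p=\pi(T)$. The claim follows by induction over the intervals $(2^jT_0,2^{j+1}T_0]$. Finally, $\pi(T)=1/2-\delta$ for all large $T$.
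\end{proof}

\section{Proof of convergence of the rescaled interface}\label{S:conv}

In this section we work in setting (B), with $\ell=\log L$ and $\rho=L\ell^{-8}$.

\begin{proof}[Proof of Theorem~\ref{T:bulk}]
We may assume that $\delta<1/2$. Let $A$ be the event in the theorem, and apply Lemma~\ref{L:comp} with
\[
t=L^2\ell^{-32},\quad S=L^2\ell,\quad R=\ell^{34},\quad\Lambda=\Lambda_L,\quad p'=1/2-\delta/2,\quad\theta=\delta/4.
\]
For large $L$ we have $\sqrt t(\log t)^7\le\rho/2$. Thus $\Lambda^+\subset D_L$, and $h_L\le1/2-\delta$ on $\Lambda^+$. For every colouring $\eta$ with the given frozen colours, $|P_S\eta-h_L|$ is at most the probability that the walk has not been stopped by time $S$. This is at most $Ce^{-c\ell}$, so $H$ holds surely. The error terms tend to $0$ because $\log R=O(\log\ell)$. By Theorem~\ref{T:plane}, $\E[Q^{p'}_t(A)]=\mu^{p'}_t(A)\le CL^2t^{-10}$.
\end{proof}

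We return to the domains of Theorem~\ref{T:main}. We use the Beurling estimate \cite{LL04}: a walk started within distance $r$ of a connected set of diameter at least $r'$ travels distance $r'$ without hitting the set with probability at most $C(r/r')^{1/2}$. Together with the invariance principle, it shows that $h_L(L\,\cdot)\to h$ uniformly away from $a$ and $b$.

\begin{lemma}[Colours at the boundary]\label{L:bdry}
Let $z_L$ be a point of the $0$-arc at distance at least $cL$ from the $1$-arc. With probability tending to $1$, no site of $D_L\cap B_{5\rho}(z_L)$ has colour $1$.
\end{lemma}

\begin{proof}
Put $t=\rho^2/\ell^2$. With probability tending to $1$, all lineages from these sites stay in $B_{8\rho}(z_L)$ up to depth $t$. Those which have been stopped then have colour $0$. By Lemma~\ref{L:anc}, the others occupy on average at most $C\rho^2\ell/t=C\ell^3$ sites of that disc. Given $\CF_t$, an ancestor at $y$ has colour $1$ with probability $h_L(y)$, which is at most $C(\rho/L)^{1/2}=C\ell^{-4}$ by the Beurling estimate. A union bound finishes the proof.
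\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\Phi$ map the unit disc conformally onto $\Omega$, with $\Phi(-1)=a$, $\Phi(1)=b$ and the upper half circle mapped to $\partial^0$. It extends to a homeomorphism of the closures, and $g=\Phi([-1,1])$.

\step{Step 1 (A barrier).}
Fix $\eps>0$. Take the image of the chord $\{{\rm Im}\,z=\eps\}$ and remove two very short end pieces. The remaining curve $\Gamma$ has endpoints $w,w'\in\Omega$ very close to $\partial^0$. Extend $L\Gamma$ by straight segments from $Lw$ and $Lw'$ to nearest points $z_L$ and $z'_L$ of the frozen cells, and call the result $\Gamma_L$. If the removed pieces are short enough, there are $c,\delta>0$ such that the following hold for large $L$.
\begin{itemize}
\item The points $z_L,z'_L$ lie on the $0$-arc, and $\Gamma_L$ is at distance at least $cL$ from the $1$-arc.
\item We have $h_L\le1/2-\delta$ at all free sites within distance $4\rho$ of $\Gamma_L$.
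\item A point of $\Gamma_L$ at distance more than $4\rho$ from $z_L$ and $z'_L$ is at distance more than $4\rho$ from all frozen cells.
\end{itemize}

\step{Step 2 (The interface avoids the barrier).}
Suppose that $\gamma_L$ meets $\Gamma_L$ at $x$. A cell of colour $1$ next to $x$ is then joined to the $1$-arc by a $1$-path, which has diameter at least $cL/2$. If $x$ is within $4\rho$ of $z_L$ or $z'_L$, the event of Lemma~\ref{L:bdry} fails. Otherwise all sites of $B_{2\rho}(x)$ belong to $\Lambda_L$, and an initial piece of the path realizes the event of Theorem~\ref{T:bulk}. So $\P(\gamma_L\cap\Gamma_L\ne\emptyset)\to0$.

\step{Step 3 (Conclusion).}
Exchange the colours and use the chord $\{{\rm Im}\,z=-\eps\}$ to get a second barrier. With probability tending to $1$, the interface lies in the part of the domain between the two barriers. After scaling by $1/L$, this part lies within distance $\eps'$ of $g$ for large $L$, where $\eps'\to0$ as $\eps\to0$. Moreover $L^{-1}\gamma_L$ is connected, and its endpoints converge to $a$ and $b$. Since $g$ is a simple arc, every point of $g$ is then close to $L^{-1}\gamma_L$ when $\eps$ is small.
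\end{proof}

\appendix

\section{Crossing estimates at density one half}\label{S:RSW}

The theorem of K\"ohler-Schindler and Tassion \cite{KST} is formulated for the symmetries of $\Z^2$. We prove here the case that we need on $\T$. The scheme of the proof is theirs, and colour symmetry allows some simplifications.

\begin{proposition}[Circuits]\label{P:RSW}
There are $c,n_1>0$ such that, for all $t\ge0$ and $n\ge n_1$, the annulus $B_{11n}\setminus B_n$ contains a $0$-circuit around the origin with $\mu^{1/2}_t$-probability at least $c$.
\end{proposition}

\begin{proof}
Write $\P=\mu^{1/2}_t$, and let $u(n)$ be the probability in question. By colour symmetry and duality, it is also the probability that no $0$-path crosses the annulus. Reflections in horizontal and vertical lines through sites are symmetries of $\T$. All lengths below exceed a large constant, so rounding to such lines is harmless.

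Consider a horizontal or vertical strip, and an interval $I$ of the coordinate along it. A {\em crossing of $I$} is a path in the strip which joins its two boundary lines and has both endpoints over $I$. A {\em bridge over $I$} is a path in the strip with both endpoints on its boundary, one on each side of $I$. By ergodicity, the strip is almost surely cut by paths of both colours arbitrarily far out in both directions. Planar duality therefore shows that exactly one of a $0$-crossing of $I$ and a $1$-bridge over $I$ exists.

\step{Step 1 (Gluing).}
Positive association gives three estimates.

(a) For $n'\ge2n$ we have $u(n')\ge u(n)^{C(n'/n)^2}$. To see this, cover $B_{n'}$ by discs of radius $n$.

(b) If an axis-parallel $w\times20w$ rectangle is crossed the long way with probability $\beta$, then $u(w)\ge\beta^3$. Indeed, place the rectangle at distance $2w$ from the origin, and rotate it by $\pm2\pi/3$. The three crossings contain a circuit.

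(c) If a strip of width $w$ has a $1$-bridge over an interval of length $s$ with probability $\beta$, then $u(w)\ge(\beta/4)^{C(1+w/s)}$. Indeed, there are four ways to place the endpoints of a bridge on the two boundary lines. A bridge with endpoints on different lines meets any bridge of the opposite type. Using reflection in the midline, we thus get a bridge with both endpoints on a given line with probability at least $(\beta/4)^2$. Two such bridges over overlapping intervals contain a bridge over their union. Chaining $C(1+w/s)$ translates gives a crossing as in (b).

Put $M=300$. By (a)--(c), there is a function $\phi$, with $\phi(\eta)\to0$ as $\eta\to0$, such that the following holds. If $u(M^2h)\le\eta$, then each bridge and each long rectangle crossing used in Steps 2 and 3 has probability at most $\phi=\phi(\eta)$, for either colour.

Fix a disc $B$ centred at the origin. Let $f(h,r)$ be the probability that the strip $\{|y|\le h\}$ contains a $1$-crossing of $[-r,r]$ which avoids $B$. Define $f^\perp(h,r)$ in the same way for the strip $\{|x|\le h\}$. In Steps 2 and 3 we assume that $u(M^2h)\le\eta$, and we put $s=h/M$. Both steps also hold with the two axes exchanged.

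\step{Step 2 (Narrowing the interval).}
We claim that
\begin{equation}\label{A1}
f(h,s)\,\big(1-f(h,3s)\big)\le2\phi.
\end{equation}
Suppose that some $1$-crossing of $[-s,s]$ avoids $B$, and that every $0$-crossing of $[-3s,3s]$ meets $B$. Both events are increasing, and their probabilities are the two factors in \eqref{A1}. The intervals $[s,3s]$ and $[-3s,-s]$ cannot both have $0$-crossings, because these would meet $B$ on opposite sides of the $1$-crossing. So one of the two intervals has a $1$-bridge. This proves \eqref{A1}.

\step{Step 3 (Passing to the next scale).}
We claim that
\begin{equation}\label{A2}
f^\perp(Mh,3h)\le f(h,s)+C\sqrt\phi.
\end{equation}
Let $\Sigma=\{|y|\le h\}$ and $\Sigma'=\{|x|\le Mh\}$. Let $\CP_+$ be the event that some $0$-path in $\Sigma'$ contains a crossing of $[-s,s]$ in $\Sigma$ and reaches $\partial\Sigma'$ at height above $3h$. Let $\CP_-$ be its reflection in the horizontal axis.

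Suppose that both events occur, and that a $1$-path crosses $\Sigma'$ with both endpoints at heights in $[-3h,3h]$. This path separates the two $0$-paths in $\Sigma'$. It therefore contains a crossing of $\Sigma$ between their two crossings, with endpoints over $[-s,s]$. So \eqref{A2} follows once we show that $\P(\CP_\pm^c)\le C\sqrt\phi$.

Outside an event of probability $C\phi$, all of the following hold.
\begin{itemize}
\item[(i)] The strip $\{-h\le y\le40Mh\}$ contains a $0$-crossing $\Pi$ of $[-s/3,s/3]$.
\item[(ii)] No $0$-path crosses $[-Mh,Mh]\times[-h,40Mh]$ vertically. No $0$-path crosses $[s,Mh]\times[-h,9h]$ or its mirror image horizontally.
\item[(iii)] The strips with $y$ in $[-h,h]$, $[-h,9h]$ and $[7h,9h]$ contain no $0$-bridge over $[s/3,2s/3]$, over $[2s/3,s]$, or over their mirror images.
\end{itemize}
Follow $\Pi$ from the bottom. By (ii) it reaches height $9h$ inside $\Sigma'$, and it later hits $\partial\Sigma'$, at some height $y_0$. By (iii), its first visits to the heights $h$ and $9h$ have $|x|\le2s/3$. Again by (iii), its last visit to height $7h$ before reaching $9h$ has $|x|\le s$. Thus, before hitting $\partial\Sigma'$, it crosses $[-s,s]$ both in $\Sigma$ and in $\Sigma+(0,8h)$. If $y_0\ge4h$, then $\CP_+$ occurs. Otherwise the translate of $\CP_-$ by $(0,8h)$ occurs. These are decreasing events of equal probability, so the square-root trick gives the required bound.

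\step{Step 4 (Iteration).}
Let $n_0$ be a large constant and $m_j=M^jn_0$. Positive association gives $u(n_0)\ge2^{-Cn_0^2}$. Fix $\eta$ below this number and so small that $4\phi+C\sqrt\phi\le1/2$, with $C$ as in \eqref{A2}.

Suppose that $u(m_J)<\eta$, and let $j<J$ be the last index with $u(m_j)\ge\eta$. If $J=j+1$, then (a) bounds $u(m_J)$ from below. Otherwise take $B=B_{2m_j}$ and $h_i=m_{j+i}$. Let $f_i$ equal $f(h_i,3h_i/M)$ for even $i$ and $f^\perp(h_i,3h_i/M)$ for odd $i$. Then $f_0=0$, because the endpoints of the crossing lie in $B$. By \eqref{A1} and \eqref{A2}, $f_i\le1/2$ implies $f_{i+1}\le1/2$ as long as $j+i+2\le J$. Hence $f_i\le1/2$ for $i=J-j-1\ge1$.

For this $i$, with probability at least $1/2$, every $0$-crossing of $[-3h_i/M,3h_i/M]$ in the strip of half-width $h_i$ meets $B$. By (a), with probability at least $\eta^C$, a $1$-circuit surrounds $B$ inside $B_{22m_j}$. Both events are increasing. Together they exclude a $0$-crossing, since $22m_j<h_i$. So a $1$-bridge exists with probability at least $\eta^C/2$, and (c) and (a) give $u(m_J)\ge c(\eta)>0$.

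Thus $u(m_J)$ is bounded below uniformly in $J$ and $t$. By (a), so is $u(n)$ for all $n\ge2n_0$.
\end{proof}

\end{document}
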